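# The logarithmic cutoff needs no area bound: a short proof that stable minimal surfaces in ℝ³ are planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a complete two-sided stable minimal surface in ℝ³ is a plane by inserting one explicit function into the stability inequality. Its energy is estimated by one integration by parts along each minimizing geodesic from a point. The proof uses no covering space, positive Jacobi function, area estimate, uniformization, Gauss–Bonnet formula or Simons identity.

## 1. Introduction

Surfaces are smooth, connected and without boundary. For a minimal immersion $\Sigma^2\to\mathbb R^3$, the Gauss equation gives $|A|^2=-2K$, where $A$ is the second fundamental form and $K$ is the Gauss curvature. In particular $K\le 0$. A two-sided minimal immersion is *stable* if

$$
2\int_\Sigma |K|\,\varphi^2=\int_\Sigma |A|^2\varphi^2\le \int_\Sigma|\nabla\varphi|^2 \tag{1}
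$$

for all smooth compactly supported $\varphi$. By approximation, (1) then holds for all compactly supported Lipschitz $\varphi$.

**Theorem** (do Carmo–Peng [dCP], Fischer-Colbrie–Schoen [FCS], Pogorelov [P]). *Every complete two-sided stable minimal immersion $\Sigma^2\to\mathbb R^3$ is flat, and is an isometry onto a plane.*

Nothing is assumed about topology, properness, curvature bounds or area growth.

### Previous proofs

The proofs in [dCP] and [FCS] use the uniformization theorem. Two proofs from 2026 take other routes. Stryker [S] obtains quadratic area growth from the index theory of twisted Dirac operators and then applies the logarithmic cutoff. Lynch [L] takes a positive solution of $\Delta u+|A|^2u=0$ and combines the Bochner formula, Simons' identity and the maximum principle. His method also gives pointwise estimates and works in $\mathbb R^4$.

The simplest earlier proof known to me is Pogorelov's, in the form given by Colding and Minicozzi [CM1, CM2]; see also [W]. It has four steps.

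1. Construct a positive solution of $\Delta u+|A|^2u=0$, using Dirichlet problems on an exhaustion, the Harnack inequality and elliptic estimates [FCS, Theorem 1].
2. Lift $u$ to show that the universal cover is stable. The Cartan–Hadamard theorem gives global polar coordinates there.
3. Test stability with a linear function of the distance and integrate by parts, obtaining $\operatorname{Area}(B_R)\le\frac43\pi R^2$.
4. Test stability again with a logarithmic cutoff, whose energy is small because of the area bound.

Munteanu, Sung and Wang [MSW] sharpen the area estimate so that flatness follows from it without step 4.

Another line of work [GL, Ca, ER, BC] applies radial test functions directly on surfaces of arbitrary topology, with no sign condition on $K$. As set out in [BC, §2], it rests on Fiala's inequality for the lengths of distance circles. That inequality involves the Euler characteristics of balls and the fine analysis of the cut locus by Fiala, Hartman and Shiohama–Tanaka.

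### What is new

We show that step 4 can be carried out first, on $\Sigma$ itself, and is then the whole proof. It rests on the following estimate, which assumes neither stability nor an area bound.

**Lemma.** *Let $\Sigma$ be a complete surface with $K\le0$, and let $r$ be the distance from a point $p$. For $\varepsilon>0$ put*

$$
\varphi_\varepsilon=\max\{\,1-\varepsilon\log(1+r),\ 0\,\}.
$$

*Then*

$$
\int_\Sigma|\nabla\varphi_\varepsilon|^2\ \le\ 2\pi\varepsilon+\frac12\int_\Sigma|K|\,\varphi_\varepsilon^2 . \tag{2}
$$

Since $\frac12<2$, stability absorbs the last term, and the Theorem follows.

Integrating the Jacobi equation against a radial function is Pogorelov's idea. Convex and logarithmic profiles also appear in the works above, and (2) could be extracted from Fiala's inequality. The contribution here is the shorter argument, which I have not found in the literature. It comes from two observations.

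* **Subtract the Euclidean area element before integrating by parts.** The Euclidean part of the energy is at most $2\pi\varepsilon$, and convexity of the cutoff bounds the rest by the curvature term. This removes the area estimate and the second test function.
* **Stop each geodesic where it stops minimizing.** Because $K\le0$, the resulting boundary term has the favourable sign on each geodesic separately. This removes the universal cover and the elliptic theory of step 1, and it requires no information about the structure of the cut locus.

In place of the Cartan–Hadamard theorem we use the textbook formula for integration in polar coordinates. Its short proof is recalled in the Appendix.

## 2. The proof

Let $\gamma_\theta$, for $\theta\in\mathbb R/2\pi\mathbb Z$, be the unit-speed geodesics from $p$. Let $c(\theta)\in(0,\infty]$ be the time up to which $\gamma_\theta$ minimizes, so that $r(\gamma_\theta(t))=t$ for $0\le t<c(\theta)$. Let $J=J_\theta(t)$ solve

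$$
J''=-K(\gamma_\theta(t))\,J,\qquad J(0)=0,\quad J'(0)=1 .
$$

Then $J>0$ on $(0,c(\theta))$, and for every Borel function $h\ge0$,

$$
\int_\Sigma h=\int_0^{2\pi}\!\!\int_0^{c(\theta)}h(\gamma_\theta(t))\,J_\theta(t)\,dt\,d\theta . \tag{3}
$$

These facts hold on every complete surface [Ch, Chapter III].

**Proof of the Lemma.** Put $f(t)=1-\varepsilon\log(1+t)$ and $R=e^{1/\varepsilon}-1$. On $[0,R]$ we have $f\ge0$, $f'\le0$ and $f''\ge0$. Moreover,

$$
\int_0^R f'^2\,t\,dt\le\int_0^R\frac{\varepsilon^2}{1+t}\,dt=\varepsilon .
$$

Fix $\theta$. Put $\ell=\min\{c(\theta),R\}$ and $E(t)=J(t)-t$. On $[0,\ell]$ we have $E''=|K|J\ge0$, and $E(0)=E'(0)=0$. Hence $E\ge0$ and $E'\ge0$ there. These signs give

$$
\begin{aligned}
0\ \le\ \Big[f^2E'-2ff'E\Big]_0^\ell
&=\int_0^\ell\big(f^2E''-2f'^2E-2ff''E\big)\,dt\\
&\le\int_0^\ell\big(|K|f^2J-2f'^2E\big)\,dt .
\end{aligned}\tag{4}
$$

Since $J=t+E$, it follows that

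$$
\int_0^\ell f'^2J\,dt\ \le\ \varepsilon+\frac12\int_0^\ell|K|f^2J\,dt .
$$

Almost everywhere, $|\nabla\varphi_\varepsilon|\le|f'(r)|$ on $\{r<R\}$ and $\nabla\varphi_\varepsilon=0$ on $\{r\ge R\}$. Integrating over $\theta$ and using (3) therefore gives (2). ∎

**Proof of the Theorem.** The function $\varphi_\varepsilon$ is Lipschitz, and its support is compact because $\Sigma$ is complete. By (1) and (2),

$$
\frac32\int_\Sigma|K|\,\varphi_\varepsilon^2\le2\pi\varepsilon .
$$

As $\varepsilon\downarrow0$ we have $\varphi_\varepsilon\uparrow1$, so $K\equiv0$ by monotone convergence. Hence $A\equiv0$ and the image lies in a plane. A local isometry from a complete surface to a plane is a covering map, and so is an isometry. ∎

## 3. Two by-products

The same computation gives short proofs of two other known results. Neither is needed for the Theorem.

The first shows a benefit of staying on $\Sigma$. Stability outside a compact set does not in general pass to the universal cover, so the four-step proof does not apply to it.

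**Corollary 1** (Fischer-Colbrie [FC], Gulliver [G]). *If a complete two-sided minimal immersion $\Sigma\to\mathbb R^3$ is stable outside a compact set, then $\int_\Sigma|K|<\infty$. In particular, this holds if the immersion has finite Morse index.*

*Proof.* Write $Q(\psi)=\int_\Sigma(|\nabla\psi|^2-2|K|\psi^2)$. Fix a smooth function $\eta$ that vanishes near the given compact set and equals $1$ outside a larger compact set $C$. Then $Q(\eta\varphi_\varepsilon)\ge0$.

The integrands of $Q(\eta\varphi_\varepsilon)$ and $Q(\varphi_\varepsilon)$ agree outside $C$. On $C$ they are bounded uniformly for $\varepsilon\le1$, since $0\le\varphi_\varepsilon\le1$ and $|\nabla\varphi_\varepsilon|\le\varepsilon$. Thus $Q(\varphi_\varepsilon)\ge-M$ with $M$ independent of $\varepsilon\in(0,1]$. By (2),

$$
\frac32\int_\Sigma|K|\varphi_\varepsilon^2\le2\pi\varepsilon+M .
$$

Letting $\varepsilon\downarrow0$ proves the first assertion.

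If $\Sigma$ is unstable outside every compact set, there are infinitely many test functions with disjoint supports and $Q<0$, so the index is infinite. This proves the second assertion. ∎

The second result shows that the method reaches the sharp constant.

**Corollary 2** (Kawai [K]). *Let $\Sigma$ be a complete surface with $K\le0$. Suppose that, for some $a>\frac14$, we have $a\int_\Sigma|K|\varphi^2\le\int_\Sigma|\nabla\varphi|^2$ for all compactly supported Lipschitz $\varphi$. Then $K\equiv0$.*

*Proof.* For an integer $m\ge1$ put $F=f^m$. On $[0,R]$,

$$
F\ge0,\qquad F'\le0,\qquad FF''\ge\Big(1-\frac1m\Big)F'^2,\qquad \int_0^RF'^2\,t\,dt\le m^2\varepsilon .
$$

The first line of (4), with $F$ in place of $f$, gives $(4-\frac2m)\int_0^\ell F'^2E\,dt\le\int_0^\ell|K|F^2J\,dt$. As before, we obtain

$$
\int_\Sigma|\nabla(\varphi_\varepsilon^m)|^2\le2\pi m^2\varepsilon+\frac{m}{4m-2}\int_\Sigma|K|\varphi_\varepsilon^{2m}.
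$$

Choose $m$ with $\frac{m}{4m-2}<a$, apply the hypothesis to $\varphi_\varepsilon^m$, and let $\varepsilon\downarrow0$. ∎

The hyperbolic plane satisfies the inequality with $a=\frac14$, so the range of $a$ is optimal.

## Appendix. The polar integration formula

For completeness we recall why (3) holds when $K\le0$, the only case used above.

First, $J>0$ for all $t>0$. Indeed, if $t_0$ were the first positive zero of $J$, then $J$ would be convex on $[0,t_0]$, giving $J(t_0)\ge t_0>0$.

By the Gauss lemma and the Jacobi equation, the map $\Phi(t,\theta)=\gamma_\theta(t)$ pulls the metric back to $dt^2+J^2d\theta^2$. So on $\{t>0\}$ it is a local diffeomorphism with Jacobian $J$.

Each set $\{\theta:c(\theta)\ge t\}=\{\theta:r(\gamma_\theta(t))=t\}$ is closed. Hence $c$ is a Borel function and $D=\{(t,\theta):0<t<c(\theta)\}$ is a Borel set.

The map $\Phi$ is injective on $D$. Otherwise two different minimizing geodesics from $p$ would reach the same point, and the first would continue to minimize beyond it. Following the second geodesic and then the continuation of the first would give a shortest path with a corner, which is impossible.

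By the Hopf–Rinow theorem, every point of $\Sigma$ is reached from $p$ by a minimizing geodesic. So $\Sigma\setminus\Phi(D)$ is contained in $\{p\}\cup\Phi(\{t=c(\theta)\})$. The graph $\{t=c(\theta)\}$ has measure zero by Fubini's theorem, and so does its image under the smooth map $\Phi$. The change of variables formula on $D$ now gives (3). ∎

## References

[BC] P. Bérard and P. Castillon, *Inverse spectral positivity for surfaces*, Rev. Mat. Iberoam. 30 (2014), 1237–1264.

[Ca] P. Castillon, *An inverse spectral problem on surfaces*, Comment. Math. Helv. 81 (2006), 271–286.

[Ch] I. Chavel, *Riemannian Geometry: A Modern Introduction*, 2nd ed., Cambridge University Press, 2006.

[CM1] T. H. Colding and W. P. Minicozzi II, *Estimates for parametric elliptic integrands*, Int. Math. Res. Not. 2002, no. 6, 291–297.

[CM2] T. H. Colding and W. P. Minicozzi II, *A Course in Minimal Surfaces*, Grad. Stud. Math. 121, Amer. Math. Soc., 2011.

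[dCP] M. do Carmo and C. K. Peng, *Stable complete minimal surfaces in ℝ³ are planes*, Bull. Amer. Math. Soc. (N.S.) 1 (1979), 903–906.

[ER] J. M. Espinar and H. Rosenberg, *A Colding–Minicozzi stability inequality and its applications*, Trans. Amer. Math. Soc. 363 (2011); arXiv:0808.3011.

[FC] D. Fischer-Colbrie, *On complete minimal surfaces with finite Morse index in three manifolds*, Invent. Math. 82 (1985), 121–132.

[FCS] D. Fischer-Colbrie and R. Schoen, *The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature*, Comm. Pure Appl. Math. 33 (1980), 199–211.

[G] R. Gulliver, *Index and total curvature of complete minimal surfaces*, Proc. Sympos. Pure Math. 44 (1986), 207–211.

[GL] R. Gulliver and H. B. Lawson, *The structure of stable minimal hypersurfaces near a singularity*, Proc. Sympos. Pure Math. 44 (1986), 213–237.

[K] S. Kawai, *Operator Δ − aK on surfaces*, Hokkaido Math. J. 17 (1988), 147–150.

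[L] S. Lynch, *The Cheng–Yau gradient estimate for Jacobi fields*, arXiv:2611.12758 (2026).

[MSW] O. Munteanu, C.-J. A. Sung and J. Wang, *Area and spectrum estimates for stable minimal surfaces*, J. Geom. Anal. 33 (2023).

[P] A. V. Pogorelov, *On the stability of minimal surfaces*, Dokl. Akad. Nauk SSSR 260 (1981), 293–295; English translation, Soviet Math. Dokl. 24 (1981), 274–276.

[S] D. Stryker, *A spinor proof of the classification of stable minimal surfaces in ℝ³*, arXiv:2604.18922 (2026).

[W] B. White, *Lectures on minimal surface theory*, arXiv:1308.3325.
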